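\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\ee{{\mathbf e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
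\title{A gap theorem for real oscillatory integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast an oscillatory integral can decay at a critical point of a real polynomial in $n$ variables. The critical point need not be isolated or Newton nondegenerate. We show that the asymptotic expansion never vanishes for all amplitudes. If its leading term is $\tau^{-\beta}(\log\tau)^{k-1}$, then either $\beta\leq (n-k)/2$, or $\beta=(n-k)/2+1/q$ for an integer $q\geq 2$. All of the latter values occur.For the leading pole of a real zeta function, this gives a single statement that interpolates between the pattern of smallest poles found by Segers and Veys ($k=1$) and the form of poles of maximal order ($k=n$). In particular, the singularity index of a real polynomial critical point is nonnegative. We deduce the same restriction on the real log canonical threshold of a nonnegative analytic function and its multiplicity.
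\end{abstract}

\maketitle

\section*{Introduction}
Let $f\in\RR[x_1,\ldots,x_n]$ be a nonconstant polynomial with $f(0)=0$. For a smooth function $\phi$ supported near the origin, there is an asymptotic expansion
\begin{equation}\label{expansion}
I_\phi(\tau)=\int_{\RR^n}e^{i\tau f}\phi\,dx\ \sim\ \sum_{\alpha,j}u_{\alpha,j}(\phi)\,\tau^{-\alpha}(\log\tau)^j,\qquad \tau\to+\infty .
\end{equation}
Write $\tau^{-\beta}(\log\tau)^{k-1}$ for the largest term that occurs for amplitudes of arbitrarily small support. The number $-\beta$ is the \emph{oscillation index} of $f$, and $n/2-\beta$ is its \emph{singularity index}; see \cite{AGV}. We call $k$ the \emph{order} of $\beta$. By Mellin transform, the exponents in (\ref{expansion}) correspond to the nontrivial poles of the real local zeta functions $\int f_\pm^s\phi\,dx$.

Which numbers can be poles of a local zeta function in $n$ variables, and with which orders? The question has been studied at both extremes of the order. Segers \cite{Seg} proved that for $n>1$ the poles of $p$-adic zeta functions have real part at least $-n/2$. For $n=2,3$, Segers and Veys \cite{SV} showed that the poles of topological zeta functions below $-(n-1)/2$ are the numbers $-(n-1)/2-1/q$ with $q\geq2$. They expected the same in every dimension; see also \cite{LSV}. At the other extreme, a pole of order $n$ has the form $-1/q$, by work of Laeremans and Veys \cite{LV} and of Nicaise and Xu \cite{NX}. For arbitrary orders there is the following inequality over the complex numbers.

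\begin{theorem}[{\cite[Theorem 0.4]{Sai3}}]\label{saito}
Let $-\widetilde\alpha$ be the largest root of the reduced Bernstein--Sato polynomial of a singular holomorphic germ in $n$ variables, and let $k$ be its multiplicity. Then $\widetilde\alpha\leq(n-k+1)/2$.
\end{theorem}

This does not bound $\beta$ from above. The divisors responsible for $\widetilde\alpha$ may have too few real points, or their contributions may cancel. For instance, $f=(x_1^2+\cdots+x_n^2)^2$ with $n\geq 2$ has $\widetilde\alpha=1/2$ and $\beta=n/4$. It is not even evident that (\ref{expansion}) contains a nonzero term. For isolated singularities this was a conjecture of Palamodov, proved by Jeddi \cite{Jed}; see also Barlet \cite{Bar}.

Our main result determines the possible leading exponents above $(n-k)/2$, for all $n$ and $k$ and for arbitrary critical points.

\begin{theoremalpha}\label{main}
Let $f\in\RR[x_1,\ldots,x_n]$ be nonconstant, with $f(0)=0$ and $df(0)=0$.
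\begin{enumerate}
\item The exponent $\beta$ is finite. If $k$ is its order, then either
$$\beta\leq\frac{n-k}{2},\qquad\text{or}\qquad \beta=\frac{n-k}{2}+\frac1q\ \text{ for an integer } q\geq 2 .$$
In particular, $\beta\leq (n-k+1)/2\leq n/2$.
\item For every $1\leq k\leq n$ and $q\geq2$, the exponent $(n-k)/2+1/q$ occurs with order $k$.
\end{enumerate}
\end{theoremalpha}

For nonnegative functions we can pass from polynomials to analytic germs. If $K\geq0$ is analytic, not identically zero, and $K(0)=0$, then on small balls around the origin
\begin{equation}\label{volume}
\vol\{K<t\}\asymp t^{\lambda}\,|\log t|^{m-1},\qquad t\to0^+.
\end{equation}
Here $\lambda$ is the \emph{real log canonical threshold} of $K$ and $m$ is its \emph{multiplicity}. In singular learning theory these two numbers govern the free energy, and the basic general bound is $\lambda\leq n/2$; see \cite{Wat}.

\begin{theoremalpha}\label{rlct}
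For every such $K$, either $\lambda\leq (n-m)/2$, or $\lambda=(n-m)/2+1/q$ for an integer $q\geq2$. In particular, $2\lambda+m\leq n+1$.
\end{theoremalpha}

These theorems concern the leading pole over $\RR$. We do not prove the corresponding statement for all poles of $p$-adic or topological zeta functions. Nor do we treat general analytic phases that change sign.

The proof of Theorem \ref{main} expresses $I_\phi$ through periods, as in Malgrange \cite{Mal}, and compares orders of periods with the Hodge filtration, as in Varchenko \cite{Var}. Hodge symmetry is the classical source of the bound $\widetilde\alpha\leq n/2$. Here we apply it to a single homology class, built from the real fibers of $f$. This class is rational, so every Galois conjugate of one of its monodromy eigenvalues gives a further inequality. The best of these inequalities produces the term $1/q$.

Section~1 collects background on expansions, periods and limit Hodge structures. Section~2 proves the inequality for rational cycles. In Section~3 we replace the local integral by an integral over a sphere and prove Theorem \ref{main}. Section~4 contains consequences, including Theorem \ref{rlct}.

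\section{Oscillatory integrals and periods}
We begin with the expansion (\ref{expansion}); see \cite{Mal} and \cite[Chapter 7]{AGV}. Let $U$ be a ball centered at $0$, so small that $f$ has no nonzero critical value on its closure. The expansion holds for $\phi\in C_c^\infty(U)$. The exponents $\alpha$ lie in $\frac1a\ZZ_{>0}$ for a fixed integer $a$, and $0\leq j\leq n-1$. The $u_{\alpha,j}$ are distributions supported on the critical locus.

The expansion is proved by resolving $f$ and treating monomial phases. For a monomial phase, each remainder is bounded in terms of finitely many derivatives of the amplitude. Hence the expansion is locally uniform, with continuous coefficients, when the amplitude depends smoothly on a parameter.

\begin{definition}
Let $\beta(U)$ be the least $\alpha$ such that some $u_{\alpha,j}$ is nonzero on $U$, and put $\beta(U)=\infty$ if there is none. If $\beta(U)$ is finite, let $k(U)-1$ be the largest $j$ with $u_{\beta(U),j}\neq0$ on $U$. The numbers $\beta$ and $k$ are the limits of $\beta(U)$ and $k(U)$ as $U$ shrinks.
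\end{definition}

The number $\beta(U)$ does not decrease as $U$ shrinks. If it stays bounded, then it is eventually constant, and so is $k(U)$. It therefore suffices to prove Theorem \ref{main}(1) for $(\beta(U),k(U))$, for every small ball $U$.

\medskip
Next let $Y$ be a smooth complex affine variety of dimension $n$, and let $f\colon Y\to\AAA^1$ be nonconstant. Over a small punctured disc, the fibers $Y_t$ are smooth and form a locally trivial fibration. Let $H$ be the $\QQ$-vector space of multivalued flat sections of $H^{n-1}(Y_t,\QQ)$. Write the monodromy as $T=T_s\exp N$, with $T_s$ of finite order and $N$ nilpotent. Let $H_\mu\subset H_\CC$ be the $\mu$-eigenspace of $T_s$, and put $\ee(x)=e^{2\pi ix}$.

For $A\in H_{\ee(-\alpha)}$, the section
$$s(A,\alpha)=t^{\alpha-1}\exp\Bigl(-\frac{\log t}{2\pi i}N\Bigr)A$$
of the cohomology bundle is single valued. By regularity of the Gauss--Manin connection, every algebraic section is a convergent sum of such sections, with $\alpha$ bounded below. This applies to the section $[\eta/df]$ defined by an algebraic form $\eta\in\Omega^n(Y)$.

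A flat family of classes $\delta(t)\in H_{n-1}(Y_t,\QQ)$ is the same as a linear form $\delta\colon H\to\QQ$. We have
\begin{equation}\label{pairing}
\langle s(A,\alpha),\delta(t)\rangle=t^{\alpha-1}\sum_{j\geq0}\frac1{j!}\Bigl(-\frac{\log t}{2\pi i}\Bigr)^j\delta(N^jA).
\end{equation}
Thus each \emph{period} has a convergent expansion
\begin{equation}\label{period}
P_\eta(t)=\int_{\delta(t)}\frac{\eta}{df}=\sum_{\alpha,j}c_{\alpha,j}(\eta)\,t^{\alpha-1}(\log t)^j .
\end{equation}

We use the following facts from the theory of mixed Hodge modules \cite{Sai1}, \cite{Sai2}; see also \cite{SZ}. Let $(\cM,F)$ be the filtered right $\cD$-module underlying $H^0f_*\QQ^H_Y[n]$. On the punctured disc it is $\omega_{\AAA^1}$ tensored with the cohomology bundle, and $F_{-p-1}\cM$ corresponds to the Hodge subbundle $F^p$. We trivialize $\omega_{\AAA^1}$ by $dt$.

\begin{enumerate}
\item[(H1)] The space $H$ carries the limit mixed Hodge structure $(W,F)$, and $T_s$ is an automorphism of it.
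\item[(H2)] Let $L$ be the weight filtration of $H^{n-1}(Y_t)$. Then $N$ preserves $L$ and maps $W_w$ to $W_{w-2}$. On $\Gr^L_lH$, the filtration $W$ induces the monodromy filtration centered at $l$. Since $Y_t$ is smooth, $\Gr^L_lH=0$ for $l<n-1$.
\item[(H3)] Let $0<a<1$ and $A\in F^pH_{\ee(-a)}$. Then some global section of $F_{-p-1}\cM$ has an expansion $s(A,a)+\sum_{\alpha>a}s(A_\alpha,\alpha)$.
\end{enumerate}
Statement (H3) is the definition of the Hodge filtration on nearby cycles: it is induced by $F$ on the graded pieces of the $V$-filtration. Global sections suffice because $\AAA^1$ is affine.

\section{Rational cycles and the Hodge filtration}
In this section we bound the order to which all periods over one rational cycle can vanish. We keep the notation $Y,f,H$. The first lemma is the usual inclusion of the Hodge filtration in the pole order filtration.

\begin{lemma}\label{poleorder}
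On the punctured disc, every global section of $F_{-p-1}\cM$ has the form
$$\sum_{0\leq l\leq n-1-p}\partial_t^{\,l}\,[\eta_l/df],\qquad \eta_l\in\Omega^n(Y).$$
\end{lemma}

\begin{proof}
Embed $Y$ as the complement of a divisor $D$ in a smooth variety $\overline Y$, so that $f$ extends to a projective morphism to $\AAA^1$. The module $\cM$ is the degree zero direct image of $\omega_{\overline Y}(*D)$. It is computed by the relative de Rham complex $C$ of the graph embedding. By definition, $F_r\cM$ is the image of the degree zero direct image of $F_rC$.

Restriction from $\overline Y$ to $Y$ does not change the direct image of the unfiltered complex. On $Y$ the complex is $\Omega_Y^{n+\bullet}[\partial_t]$, placed in degrees $-n,\ldots,0$. The filtration on $\omega_Y$ jumps only at $-n$. So the degree zero term of $F_rC|_Y$ consists of the polynomials of degree at most $r+n$ in $\partial_t$.

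Since $Y$ is affine, the direct image of $F_rC|_Y$ is computed by global sections. Every section of $F_r\cM$ is therefore represented by a sum $\sum_{l\leq r+n}\eta_l\partial_t^l$. The class of $\eta\partial_t^l$ restricts to $\pm\partial_t^l[\eta/df]$. Now take $r=-p-1$.
\end{proof}

\begin{lemma}\label{linear}
For $j\geq0$, for integers $p,p'$, and for every eigenvalue $\mu$, we have
\begin{itemize}
\item[(a)] $N^j(W_{n+j-2}H_\mu)\subset N^{j+1}H_\mu$;
\item[(b)] $H_\mu=F^pH_\mu+\overline{F^{p'}H_{\bar\mu}}+W_{p+p'-2}H_\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
All the filtrations are stable under $T_s$, so it suffices to argue on $H_\CC$ and then take eigenspaces.

For a monodromy filtration centered at $l$, the map $N^{j+1}\colon\Gr^W_{w+2j+2}\to\Gr^W_w$ is onto whenever $w\leq l-j-1$. By (H2), this holds on every $\Gr^L_lH$ when $w\leq n-j-2$. Both filtrations are finite, so $W_{n-j-2}H\subset N^{j+1}H$. Since $N^jW_{n+j-2}\subset W_{n-j-2}$, we obtain (a).

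A Hodge type $(b,b')$ with $b<p$ and $b'<p'$ has weight at most $p+p'-2$. Hence $F^p+\overline{F^{p'}}$ spans $\Gr^W_wH_\CC$ for every $w>p+p'-2$. Descending induction on $w$ gives (b).
\end{proof}

\begin{theorem}\label{cycle}
Let $\delta$ be a flat family of rational classes in $H_{n-1}(Y_t)$, with periods {\rm(\ref{period})}. Let $\beta\in\QQ\setminus\ZZ$ and $k\geq1$. Assume that
\begin{itemize}
\item[(i)] $c_{\alpha,j}(\eta)=0$ for all $\alpha<\beta$, all $j$, and all $\eta\in\Omega^n(Y)$;
\item[(ii)] $c_{\beta,j}(\eta)\neq0$ for some $j\geq k-1$ and some $\eta$.
\end{itemize}
Put $d=n-k$. Then $\beta\leq d/2$, or $\beta=d/2+1/q$ for an integer $q\geq2$.
\end{theorem}

\begin{proof}
Let $j$ be the largest integer such that $\delta\circ N^j$ is nonzero on $H_{\ee(-\beta)}$. By (ii) and (\ref{pairing}), we have $j\geq k-1$. Put $\zeta=\delta\circ N^j$.

The maps $\delta$, $N$ and $T_s$ are defined over $\QQ$. So for every Galois conjugate $\mu$ of $\ee(-\beta)$, the form $\zeta$ is nonzero on $H_\mu$, while $\delta\circ N^{j+1}$ is zero on $H_\mu$. Lemma \ref{linear}(a) then gives
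\begin{equation}\label{killW}
\zeta(W_{n+j-2}H_\mu)=0 .
\end{equation}

We next show that for $0<a<1$ and $p\in\ZZ$,
\begin{equation}\label{killF}
a+n-1-p<\beta\quad\Longrightarrow\quad\zeta(F^pH_{\ee(-a)})=0 .
\end{equation}
Given $A\in F^pH_{\ee(-a)}$, choose a section $s$ as in (H3). By Lemma \ref{poleorder}, $\langle s,\delta(t)\rangle$ is a sum of derivatives of periods, each of order at most $n-1-p$. By (i), it contains only terms $t^{\alpha-1}(\log t)^l$ with $\alpha\geq\beta-(n-1-p)>a$. Its terms with $\alpha=a$ are given by (\ref{pairing}). Hence $\delta(N^lA)=0$ for all $l$, which proves (\ref{killF}).

We claim that if $x\in\QQ$ and $\mu=\ee(-x)$ is conjugate to $\ee(-\beta)$, then
\begin{equation}\label{maxineq}
\beta\leq\max\{x,\ d-x\}.
\end{equation}
Since $\beta\notin\ZZ$, we have $\mu\neq1$. So we can write $x=a+n-1-p$ with $0<a<1$ and $p\in\ZZ$. Put $p'=n+j-p$. Then $\bar\mu=\ee(-(1-a))$ and
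$$(1-a)+n-1-p'=n-1-j-x\leq d-x .$$
Suppose that (\ref{maxineq}) fails. By (\ref{killF}), $\zeta$ vanishes on $F^pH_\mu$ and on $F^{p'}H_{\bar\mu}$. Being real, it also vanishes on the complex conjugate of the second space. As $p+p'-2=n+j-2$, equation (\ref{killW}) and Lemma \ref{linear}(b) give $\zeta(H_\mu)=0$. This contradiction proves the claim.

Now assume $\beta>d/2$, and write $\beta-d/2=b/q$ with coprime positive integers $b,q$. If $q=1$, we may take $x=d/2$ in (\ref{maxineq}), which is absurd. Hence $q\geq2$. The roots of unity $\ee(-b/q)$ and $\ee(-1/q)$ are conjugate, and $\ee(-d/2)=\pm1$ is rational. We may therefore take $x=d/2+1/q$. This gives $b/q\leq1/q$, so $b=1$.
\end{proof}

\section{Real cycles and the oscillation index}
We return to a real polynomial $f$ with a critical point at $0$, and fix a small ball $U=\{|x|^2<R\}$. Throughout this section, $\beta$ and $k$ stand for $\beta(U)$ and $k(U)$.

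Algebraic forms cannot be cut off near a point, so we replace the ball by its double. For $0<\epsilon<R$, put
$$Y=\{x_1^2+\cdots+x_n^2+z^2=\epsilon\}\subset\CC^{n+1},\qquad S=Y(\RR).$$
We regard $f$ as a function on $Y$. With $r=x_1^2+\cdots+x_n^2+z^2$, the form $\omega=dx\wedge dz/dr$ generates $\Omega^n(Y)$ and orients the sphere $S$. Below, $\chi$ denotes a smooth function on $\RR$ that equals $1$ near $0$ and has sufficiently small support. The first lemma says that the equator creates no new terms of exponent less than $\beta$.

\begin{lemma}\label{double}
We can choose $\epsilon$ so that, for $\eta\in\Omega^n(Y)$, there is an expansion
\begin{equation}\label{sphere}
\int_Se^{i\tau f}\chi(f)\,\eta\ \sim\ \sum_{\alpha,j}w_{\alpha,j}(\eta)\,\tau^{-\alpha}(\log\tau)^j
\end{equation}
with $w_{\alpha,j}=0$ for all $\alpha<\beta$. If $\beta<\infty$, we can also arrange that $w_{\beta,k-1}(\eta)\neq0$ for some $\eta$.
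\end{lemma}

\begin{proof}
Let $\pi\colon M\to\RR^n$ be an algebraic embedded resolution of $f$. Stratify $M\times\RR$ by the normal crossing divisor of $f\circ\pi$. The function $r$ is proper on $M\times\RR$, and it has finitely many critical values on each stratum. Choose a compact interval $E\subset(0,R)$, of positive length, that avoids these values. If $\beta<\infty$, take $E$ so close to $R$ that $u_{\beta,k-1}$ is nonzero on $\{|x|^2<\min E\}$.

Near each point of $r^{-1}(E)\cap\{f\circ\pi=0\}$, there are coordinates in which $f\circ\pi$ is, up to sign, a monomial, and $r$ is a coordinate not occurring in that monomial. Finitely many such charts cover $r^{-1}(E)\cap\supp\chi(f\circ\pi)$. For a smooth function $\psi(x,z)$, it follows that
$$J(\tau,\epsilon)=\int_{r=\epsilon}e^{i\tau f}\chi(f)\,\psi\,\omega$$
has an asymptotic expansion, uniformly in $\epsilon\in E$. Its coefficients are continuous in $\epsilon$ and are distributions in $\psi$.

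Let $\theta$ be smooth and supported in the interior of $E$. Then
$$\int\theta(\epsilon)J(\tau,\epsilon)\,d\epsilon=I_\phi(\tau),\qquad
\phi(x)=\chi(f(x))\int_\RR\psi(x,z)\,\theta(|x|^2+z^2)\,dz .$$
Here $\phi\in C_c^\infty(U)$. So each coefficient of $J$ with $\alpha<\beta$ integrates to zero against every $\theta$. By continuity, it vanishes on $E$.

Fix $\epsilon$ in the interior of $E$. Projection identifies the upper hemisphere with $\{|x|^2<\epsilon\}$, and the measure $\omega$ with $dx/2z$. Hence, if $\beta<\infty$, the distribution $\psi\mapsto w_{\beta,k-1}(\psi\omega)$ on $S$ is nonzero. Polynomials are dense in $C^\infty(S)$, so it is nonzero on some polynomial.
\end{proof}

Fix such an $\epsilon$. For small real $t\neq0$, the direct image of $\eta|_S$ under $f$ has density
$$G(t)=\int_{S\cap Y_t}\eta/df .$$
The oriented manifolds $S\cap Y_t$, which may be empty, give a flat family of integral classes $\gamma_+$ for $t>0$, and another family $\gamma_-$ for $t<0$. Transport both to the upper half of the punctured disc, and set
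$$\delta=\gamma_+-\gamma_- .$$
Let $G_\pm$ be the periods of $\eta$ over $\gamma_\pm$. Then $P_\eta=G_+-G_-$ is the period over $\delta$.

\begin{lemma}\label{rotate}
Fix $\eta$ and $\alpha$. The coefficients $c_{\alpha,j}(\eta)$ of $P_\eta$ vanish for all $j$ if and only if the $w_{\alpha,j}(\eta)$ do. Otherwise, the largest $j$ with a nonzero coefficient is the same for both.
\end{lemma}

\begin{proof}
The density $G$ is integrable, so the expansions of $G_\pm$ involve only exponents $\alpha>0$. The integral in (\ref{sphere}) equals
$$\int_0^\infty e^{i\tau t}\chi G_+\,dt+\int_{-\infty}^0e^{i\tau t}\chi G_-\,dt .$$
Its asymptotic expansion is obtained term by term, by rotating both half-lines to the positive imaginary axis. The second half-line acquires the opposite orientation. A term $t^{\alpha-1}(\log t)^j$ of $G_+-G_-$ thus contributes
\begin{equation}\label{gamma}
\int_0^{i\infty}e^{i\tau t}t^{\alpha-1}(\log t)^j\,dt=\partial_\alpha^{\,j}\bigl(e^{i\pi\alpha/2}\,\Gamma(\alpha)\,\tau^{-\alpha}\bigr).
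\end{equation}
This is $\tau^{-\alpha}$ times a polynomial in $\log\tau$ of degree exactly $j$.
\end{proof}

To show that $\beta$ is finite, we turn rapid decay into a statement about compact cycles. Such a statement survives small perturbations of $f$. For $\Imag s<0$, put
$$C_\eta(s)=\int_S\frac{\eta}{f-s}.$$

\begin{lemma}\label{pushoff}
Suppose that every $C_\eta$ extends holomorphically to a neighborhood of $s=0$. Then there is a compact $n$-cycle $\Gamma$ in $Y\setminus Y_0$, with complex coefficients, that is homologous to $S$ in $Y\setminus Y_s$ for all small $s$ with $\Imag s<0$.
\end{lemma}

\begin{proof}
Let $Z=\{(y,s)\in Y\times\AAA^1\mid f(y)\neq s\}$, with projection $p\colon Z\to\AAA^1$. This morphism is smooth and affine, with fibers $Z_s=Y\setminus Y_s$. The direct image $p_+\cO_Z$ lies in degrees at most $0$. Its degree zero cohomology $\cN$ is the module of relative $n$-forms modulo exact forms. It is spanned over $\CC[s]$ by the classes of $\eta/(f-s)^l$ with $l\geq1$.

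Let $\cO_0$ be the ring of holomorphic germs at $s=0$. A compact cycle in $Z_0$ lies in $Z_s$ for all small $s$. Integration therefore defines a linear map
\begin{equation}\label{solutions}
H_n(Z_0,\CC)\longrightarrow\Hom_{\cD}(\cN,\cO_0).
\end{equation}
By Grothendieck's comparison theorem \cite{Gro}, algebraic $n$-forms span the degree $n$ cohomology of a smooth affine $n$-fold. Evaluating at $s=0$ thus shows that (\ref{solutions}) is injective.

The Riemann--Hilbert correspondence commutes with direct images and duality \cite[Chapter 7]{HTT}. So the solution complex of $p_+\cO_Z$ is $Rp_!\CC_Z[n]$. Taking the degree zero stalk at $0$ gives
$$\Hom_{\cD}(\cN,\cO_0)\cong H^n_c(Z_0,\CC)\cong H_n(Z_0,\CC).$$
The two sides of (\ref{solutions}) have the same finite dimension, so (\ref{solutions}) is bijective.

The integrals of $\eta/(f-s)^l$ over $S$ are constant multiples of derivatives of $C_\eta$. By hypothesis, integration over $S$ therefore defines an element of $\Hom_\cD(\cN,\cO_0)$. Let $\Gamma$ represent its preimage. Choose a disc around $0$ that is disjoint from $f(\supp\Gamma)$. For $s$ in its lower half, the identity theorem shows that $\Gamma$ and $S$ have the same integral against every algebraic $n$-form on $Z_s$. By the comparison theorem, they are homologous in $Z_s$.
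\end{proof}

\begin{proposition}\label{finite}
The exponent $\beta$ is finite.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas \ref{double} and \ref{rotate}, $P_\eta=0$ for every $\eta$. Thus $G$ extends holomorphically to an upper half-disc, with growth $O(|t|^{c-1})$ at $0$ for some $c>0$. In the formula $C_\eta(s)=\int G(t)(t-s)^{-1}dt$, we may then replace an interval around $0$ by an upper semicircle. Hence $C_\eta$ extends holomorphically across $0$.

Let $\Gamma$ be given by Lemma \ref{pushoff}. Choose $\rho>0$ with $|f|>2\rho$ on $\supp\Gamma$. Fix a small $s_0$ with $|s_0|<\rho$ and $\Imag s_0<0$, and a compact chain $B$ in $Y\setminus Y_{s_0}$ with $\partial B=S-\Gamma$.

For small $\kappa>0$, the function $f+\kappa(x_1^2+\cdots+x_n^2)$ has a nondegenerate critical point at the north pole of $S$, with value $0$. Adding a much smaller general real linear function, we obtain a real polynomial $g$ with the following properties:
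\begin{itemize}
\item[(a)] $g|_S$ is a Morse function, with a critical point $y_0$ such that $|g(y_0)|<\rho$;
\item[(b)] $|g|>\rho$ on $\supp\Gamma$, and $g\neq s_0$ on $\supp B$.
\end{itemize}
For $s$ near $s_0$, Stokes' theorem gives
$$\int_S\frac{\eta}{g-s}=\int_\Gamma\frac{\eta}{g-s}.$$
So the left side extends holomorphically from the lower half-plane to $|s|<\rho$. If $\eta$ is real, conjugation gives an extension from the upper half-plane as well. By the jump formula for Cauchy transforms, the direct image $g_*(\eta|_S)$ has a real analytic density on $(-\rho,\rho)$.

Now take a real $\eta$ that is nonzero at $y_0$ and zero at the other critical points of $g|_S$. Take $\theta\in C_c^\infty(-\rho,\rho)$ with $\theta(g(y_0))\neq0$. By the previous paragraph, $\int_Se^{i\tau g}\theta(g)\eta$ decays faster than every power of $\tau$. By stationary phase, its absolute value is asymptotic to a nonzero multiple of $\tau^{-n/2}$. This is a contradiction.
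\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{finite}, $\beta=\beta(U)$ is finite. By Lemmas \ref{double} and \ref{rotate}, the rational class $\delta$ satisfies conditions (i) and (ii) of Theorem \ref{cycle}. This proves the alternative in (1) when $\beta\notin\ZZ$.

If $\beta\in\ZZ$, consider $f(x)+y^2$ on the ball of the same radius in $\RR^{n+1}$. Stationary phase in $y$ gives
$$\int_\RR e^{i\tau y^2}\phi(x,y)\,dy\sim\sum_{l\geq0}b_l\,\tau^{-1/2-l}\,\partial_y^{2l}\phi(x,0),\qquad b_0\neq0,$$
uniformly in $x$. The new phase therefore has exponent $\beta+1/2\notin\ZZ$ and the same order $k$. The number $(n-k)/2$ also increases by $1/2$, so the previous case gives the result. Letting $U$ shrink, as in Section~1, completes the proof of (1).

For (2), take
$$f=(x_1\cdots x_k)^q+x_{k+1}^2+\cdots+x_n^2 .$$
Under $v=x_1\cdots x_k$, the direct image of a test density on $\RR^k$ has leading term $c\,\phi(0)\bigl|\log|v|\bigr|^{k-1}$ as $v\to0$. The constant $c>0$ is the same on both sides of $0$. The improper integral $\int_\RR e^{iv^q}dv$ is nonzero for $q\geq2$. So the first summand has exponent $1/q$ and order $k$. Each square adds $1/2$ to the exponent.
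\end{proof}

\begin{remark}
A real analytic germ whose complexification has an isolated critical point is a polynomial in suitable coordinates, by finite determinacy. Theorem \ref{main} therefore applies to such germs too.
\end{remark}

\section{Direct images and real log canonical thresholds}
We first record what Theorem \ref{main} says about direct images of smooth densities.

\begin{corollary}
Let $f$ be a nonconstant real polynomial, and let $x\in\RR^n$. The following are equivalent.
\begin{enumerate}
\item $df(x)\neq0$.
\item For every test function $\phi$ supported sufficiently near $x$, the measure $f_*(\phi\,dx)$ has a smooth density.
\item For every such $\phi$, we have $I_\phi(\tau)=o(\tau^{-n/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
A submersion sends test densities to test densities, so (1) implies (2). The function $I_\phi$ is the Fourier transform of $f_*(\phi\,dx)$, so (2) implies (3). At a critical point, Theorem \ref{main} gives $\beta\leq n/2$, which excludes (3).
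\end{proof}

For Theorem \ref{rlct}, recall how $(\lambda,m)$ is computed; see \cite[Chapter 7]{AGV} or \cite{Wat}. Let $\pi$ be a proper real analytic resolution of $K$. In local coordinates, and up to units,
$$K\circ\pi=\prod y_l^{a_l},\qquad \det d\pi=\prod y_l^{\nu_l-1}.$$
Then $\lambda$ is the least ratio $\nu_l/a_l$ at a point of $\pi^{-1}(0)$, and $m$ is the largest number of indices attaining it at one such point.

\begin{proof}[Proof of Theorem \ref{rlct}]
Suppose first that $K$ is a polynomial. The origin is a local minimum, hence a critical point. The density of $K_*(\phi\,dx)$ is supported in $t\geq0$. By (\ref{volume}), the largest term of its expansion is at most $t^{\lambda-1}|\log t|^{m-1}$. This term occurs when $\phi\geq0$ and $\phi(0)>0$. By (\ref{gamma}), we get $(\beta,k)=(\lambda,m)$, and Theorem \ref{main} applies.

Now let $K$ be analytic. Shrink its domain so that all ratios on the resolution are at least $\lambda$, with at most $m$ equalities at any point. Choose a piece $\Sigma=\{y_1=\cdots=y_m=0\}$ of a stratum, such that $\nu_l/a_l=\lambda$ for $l\leq m$ and no other component of the divisor meets $\Sigma$. After shrinking $\Sigma$, the map $\pi|_\Sigma$ has constant rank $e\leq n-m$.

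Renumber the coordinates so that $h=(x_1,\ldots,x_e)\circ\pi$ is a submersion on $\Sigma$. By Sard's theorem, there is a point $P\in\Sigma$ such that $h(P)$ is a regular value of $h$ on every stratum. Let $\Lambda$ be the affine subspace $\{(x_1,\ldots,x_e)=h(P)\}$, with origin $\pi(P)$. The restriction of $\pi$ over $\Lambda$ resolves $K|_\Lambda$, with the same numbers $a_l$ and $\nu_l$. Hence $K|_\Lambda$ has invariants $(\lambda,m)$ at its origin. Moreover, $\pi$ is constant on $\Sigma\cap\pi^{-1}(\Lambda)$ near $P$.

From now on we work on $\Lambda$. Near $P$ we have
$$|\pi(y)|\leq C\sigma,\qquad \sigma=\max_{l\leq m}|y_l| .$$
Consider the region $\Theta$ where $|y_l|\geq\sigma^2$ for all $l\leq m$. If $b>a_1+\cdots+a_m$, then $|\pi(y)|^{2b}\leq K\circ\pi$ on $\Theta$ near $P$. Put $K_b=K+|x|^{2b}$.

In the variables $\xi_l=-\log|y_l|$, the region $\Theta$ is a cone with nonempty interior in $\RR^m$. Since $\nu_l=\lambda a_l$, the measure $\pi^*dx$ is comparable to $e^{-\lambda\sum a_l\xi_l}d\xi$ times Lebesgue measure in the remaining variables. Integrating over $\Theta$ gives
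$$\vol\{K_b<t\}\geq c\,t^\lambda|\log t|^{m-1}$$
on every small ball, with some $c>0$. The opposite estimate follows from $K_b\geq K$. Thus $K_b$ also has invariants $(\lambda,m)$.

Let $Q$ be the Taylor polynomial of $K_b$ of degree $2b$. We have $K_b\geq|x|^{2b}$ and $K_b-Q=O(|x|^{2b+1})$. So $Q$ is nonnegative and comparable to $K_b$ near the origin, and it has the same invariants. The polynomial case now applies in $n-e$ variables. If $e=0$, this is the assertion. If $e\geq1$, it gives
$$\lambda\leq\frac{n-e-m+1}{2}\leq\frac{n-m}{2}.\qedhere$$
\end{proof}

\begin{remark}
The examples in Theorem \ref{main}(2) are nonnegative when $q$ is even. Hence the inequality $2\lambda+m\leq n+1$ is sharp for all $1\leq m\leq n$, and every even $q$ occurs in Theorem \ref{rlct}. We have not determined whether an odd $q$ can occur for a nonnegative function.
\end{remark}

\begin{thebibliography}{AGV}

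\bibitem[AGV]{AGV} V.~I.~Arnold, S.~M.~Gusein-Zade and A.~N.~Varchenko, Singularities of Differentiable Maps, Vol.~II, Monographs in Mathematics \textbf{83}, Birkh\"auser, 1988.

\bibitem[Bar]{Bar} D.~Barlet, Singularit\'es r\'eelles isol\'ees et d\'eveloppements asymptotiques d'int\'egrales oscillantes, S\'emin. Congr. \textbf{9}, Soc. Math. France, 2004, 25--50.

\bibitem[Gro]{Gro} A.~Grothendieck, On the de Rham cohomology of algebraic varieties, Publ. Math. IH\'ES \textbf{29} (1966), 95--103.

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, $D$-Modules, Perverse Sheaves, and Representation Theory, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem[Jed]{Jed} A.~Jeddi, Preuve d'une conjecture de Palamodov, Topology \textbf{41} (2002), 271--306.

\bibitem[LV]{LV} A.~Laeremans and W.~Veys, On the poles of maximal order of the topological zeta function, Bull. London Math. Soc. \textbf{31} (1999), 441--449.

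\bibitem[LSV]{LSV} A.~Lemahieu, D.~Segers and W.~Veys, On the poles of topological zeta functions, Proc. Amer. Math. Soc. \textbf{134} (2006), 3429--3436.

\bibitem[Mal]{Mal} B.~Malgrange, Int\'egrales asymptotiques et monodromie, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 405--430.

\bibitem[NX]{NX} J.~Nicaise and C.~Xu, Poles of maximal order of motivic zeta functions, Duke Math. J. \textbf{165} (2016), 217--243.

\bibitem[Sai1]{Sai1} M.~Saito, Modules de Hodge polarisables, Publ. RIMS \textbf{24} (1988), 849--995.

\bibitem[Sai2]{Sai2} M.~Saito, Mixed Hodge modules, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem[Sai3]{Sai3} M.~Saito, On microlocal $b$-function, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Seg]{Seg} D.~Segers, Lower bound for the poles of Igusa's $p$-adic zeta functions, Math. Ann. \textbf{336} (2006), 659--669.

\bibitem[SV]{SV} D.~Segers and W.~Veys, On the smallest poles of topological zeta functions, Compos. Math. \textbf{140} (2004), 130--144.

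\bibitem[SZ]{SZ} J.~Steenbrink and S.~Zucker, Variation of mixed Hodge structure I, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem[Var]{Var} A.~N.~Varchenko, Asymptotic Hodge structure in the vanishing cohomology, Math. USSR Izv. \textbf{18} (1982), 469--512.

\bibitem[Wat]{Wat} S.~Watanabe, Algebraic Geometry and Statistical Learning Theory, Cambridge University Press, 2009.

\end{thebibliography}
\end{document}
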